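# Random graphs with given degrees have diameter $O(n^{1/3})$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a uniformly random simple graph with any prescribed degree sequence of length $n$ has expected diameter $O(n^{1/3})$, provided the proportion of vertices of degree 2 is bounded away from 1. The best previous bound was $O(\sqrt n)$. Our bound is optimal, as is its dependence on the number of vertices of degree 2. Under the same proviso, a uniformly random connected graph with given degrees and surplus $s$ has expected diameter $O\big((1+\sqrt{n/(s+1)})\log(s+2)\big)$. This proves a conjecture of Addario-Berry and Crudele.

## 1. Introduction

Let $\mathbf d=(d_1,\dots,d_n)$ be the degree sequence of a simple graph without isolated vertices. Let $t$ be the number of entries equal to 2, and assume $t<n$. Put
$$k=n-t,\qquad M=\tfrac12\sum_{v:\,d_v\ne2}d_v\ \ge\ k/2,\qquad \rho=1+t/M\ \le\ 2n/k .$$
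We write $\operatorname{diam}G$ for the largest diameter of a component of $G$. A connected graph with degree sequence $\mathbf d$ has surplus $s=1-n+\frac12\sum_v d_v$. The notation $X\lesssim Y$ means $X\le CY$ for an absolute constant $C$.

### Previous results

The critical Erdős–Rényi graph has diameter of order $n^{1/3}$ (Nachmias and Peres [11]). For degree sequences that produce a giant component, Addario-Berry, Reed and Yap [4] proved that the diameter is $O(\rho\log M)$ with high probability.

For arbitrary degree sequences, the best bound I know of is due to Addario-Berry and Crudele [1, Theorems 1.1 and 1.3], building on the height bounds for trees in [3]. They prove
$$\mathbb E\operatorname{diam}G\lesssim \frac n{\sqrt k}+\frac nk\log n,$$
both for a uniform simple graph and for a uniform connected simple graph with degree sequence $\mathbf d$. This is $O(\sqrt n)$ when $k\ge\varepsilon n$ with $\varepsilon$ fixed.

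In the connected case they conjecture the bound $O((1+\sqrt{n/s})\log s)$ when $k\ge\varepsilon n$ and $s\to\infty$ [1, Conjecture 1]. They remark that even $o(\sqrt n)$ would be interesting. They also predict that the term $(n/k)\log n$ can be dropped.

### New results

**Theorem 1.** If $G$ is a uniformly random simple graph with degree sequence $\mathbf d$, then
$$\mathbb E\operatorname{diam}G\lesssim n\,k^{-2/3}.$$
In particular, $\mathbb E\operatorname{diam}G\lesssim\varepsilon^{-2/3}n^{1/3}$ whenever $k\ge\varepsilon n$.

This is sharp. For all sufficiently large $q$ and all $n\ge q$, there is a degree sequence of length $n$ with $q/4\le k\le q$ and $\mathbb E\operatorname{diam}G\gtrsim nk^{-2/3}$.

**Theorem 2.** If $G$ is a uniformly random connected simple graph with degree sequence $\mathbf d$, then
$$\mathbb E\operatorname{diam}G\lesssim\rho\left(1+\sqrt{\frac k{s+1}}\right)\log(s+2)\lesssim\frac n{\sqrt k}.$$

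The first inequality of Theorem 2 proves Conjecture 1 of [1]. The second removes the term $(n/k)\log n$.

### Method

We adapt Kortchemski's argument [10] for the height of conditioned stable Bienaymé–Galton–Watson trees, which builds on [2]. He marks a high vertex and cuts its ancestral line, the spine, in two. The upper piece compensates for the number of choices of the marked vertex. The lower piece pays an exponential price through the subtrees branching off it.

Here Lemma 4 supplies the price and Proposition 8 performs the cut. We transplant the lower piece into the 2-core of the graph, where its length can be controlled. This gives Theorem 2. For Theorem 1 we add two switchings that compare components of different kinds.

We use the following theorem from the preprint [1]. The other external inputs are classical and are stated where they are used.

**Theorem A** ([1, Theorem 1.10]). There is an absolute constant $C_0$ with the following property. Fix a degree sequence with all entries at least 2 and some entry at least 3. Take a uniform simple graph with these degrees and no component that is a cycle. Let $K$ be the multigraph obtained by suppressing its vertices of degree 2, and let $m$ be the number of edges of $K$. Then
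$$\mathbb P(K\text{ is disconnected or }\operatorname{diam}K\ge31\log m)\le C_0/m .$$

## 2. Three lemmas

Let $V$ be a set of $N\ge1$ labelled vertices. Each $v\in V$ *owns* $c_v$ labelled *slots*. There are also $r\ge0$ *root slots*, which have no owner. Assume $N=r+\sum_vc_v$.

A *forest* places one vertex in each slot, in such a way that repeatedly passing from a vertex to the owner of the slot it occupies always leads to a root slot. Its height $\operatorname{ht}$ is the largest number of vertices on such a path.

**Lemma 3.**

(a) There are $r(N-1)!$ forests.

(b) Suppose that $r=1$, that no $c_v$ equals 1, and that exactly $J$ vertices have $c_v\ge2$. Then a uniform forest satisfies $\mathbb E\operatorname{ht}^4\lesssim(J+1)^2$.

Part (a) is classical. In (b) it matters that $J$ does not count the leaves.

*Proof.* We use a round-by-round Prüfer code, going back to Neville [12]. In each round, delete all currently childless vertices in increasing order and record the slots they occupied. Write the record as $\sigma_N,\dots,\sigma_1$. Then $\sigma_1$ is a root slot, and the height is the number of rounds.

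Conversely, take an ordering of the slots in which $\sigma_1$ is a root slot, and put
$$Q_b=b-\#\{\text{owners of }\sigma_1,\dots,\sigma_b\}\ge1 .$$
Suppose a round starts with $b$ remaining vertices, which include all owners of $\sigma_1,\dots,\sigma_b$. Place the other $Q_b$ remaining vertices, in increasing order, in $\sigma_b,\dots,\sigma_{b-Q_b+1}$, and start the next round. This inverts the coding and proves (a).

Now consider (b), where we may assume $J\ge1$. Exactly $J$ vertices survive the first round. Since $Q_b$ is nondecreasing in $b$, a round starting with $b$ vertices satisfies $\sum_{j=b-Q_b+1}^b1/Q_j\ge1$. Hence
$$\operatorname{ht}\le2+\sum_{b=1}^{J-1}\frac1{Q_{b+1}}.\tag{1}$$

The sequence $\sigma_2,\dots,\sigma_N$ is a uniform ordering of the $N'=N-1\ge2J$ owned slots. Generate it by sorting independent uniform labels in $[0,1]$. Fix $1\le b<J$ and mark the slots with label at most $p=b/(4N')$.

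Put $g=\lceil N'/J\rceil+1$, so that $g\ge3$ and $pg\le1/2$. Split the slots of each owner $v$ as evenly as possible into $\lceil c_v/g\rceil$ groups. This gives at most $2J$ groups, each of size between 2 and $g$. A group of size $c$ has at least two marked slots with probability at least $\binom c2p^2(1-p)^{c-2}\ge c^2p^2/8$. By Cauchy–Schwarz, the number $X$ of groups with at least two marked slots satisfies $\mathbb EX\ge b^2/(256J)$.

If at most $b$ slots are marked, then $Q_{b+1}\ge X$. Both $X$ and the number of marked slots are sums of independent indicators, so Chernoff's bounds give
$$\mathbb P\left(Q_{b+1}\le \frac{b^2}{512J}\right)\le e^{-b^2/(2048J)}+e^{-b/4}\le2e^{-b^2/(2048J)}.$$
Thus $\|1/Q_{b+1}\|_4\lesssim\min(1,J/b^2)$. Minkowski's inequality in (1) gives $\|\operatorname{ht}\|_4\lesssim\sqrt J$. ∎

Next, order all $N$ slots uniformly at random. Let $T$ be the largest $j$ such that the first $j$ slots are non-root slots with distinct owners. First-repeat times of this kind are a standard description of spines in random trees; see for example [3].

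**Lemma 4.** Suppose that no $c_v$ equals 1 and that at most $J$ vertices have $c_v\ge2$, where $J\ge1$. Let $\mathbb P(X=j)$ be proportional to $\omega_j\mathbb P(T=j)$, where $\omega_j\ge0$. Suppose that for some $\kappa\ge1$ we have $\omega_j\le\kappa\omega_i$ whenever $3\le i\le j\le4i$. Then, for every integer $j\ge3$,
$$\mathbb P(2j\le X\le4j)\le2\kappa\, e^{-j^2/(2J)}.$$

*Proof.* If there are no owners then $X=0$. Otherwise we may take $J$ to be the exact number of owners, so that $N\ge2J$.

Put $S(j)=\mathbb P(T\ge j)=e_j/\binom Nj$, where $e_j$ is the $j$th elementary symmetric polynomial in the nonzero $c_v$. By Newton's inequalities, the sequence $e_j/\binom Jj$ is log-concave. Its successive ratios are therefore at most $e_1/J\le N/J$. For $j<J$ this gives
$$\frac{S(j+1)}{S(j)}\le\frac{1-j/J}{1-j/N}\le\frac{1-j/J}{1-j/(2J)}\le1-\frac j{2J}.$$

We may assume $S(2j)>0$. Then $\gamma:=S(2j)/S(j)\le e^{-j^2/(2J)}$. Comparing the weights on $[2j,4j]$ with those on $[j,2j)$ gives
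$$\mathbb P(2j\le X\le4j)\le\min\left(1,\frac{\kappa S(2j)}{S(j)-S(2j)}\right)\le2\kappa\gamma .\qquad∎$$

**Lemma 5.** Let $\Gamma$ be a multigraph with $\mu\ge1$ edges. Insert a given set of labelled vertices into its edges, each edge receiving an ordered list, uniformly among the ways that produce a simple graph. Fix a subset $B$ of the inserted vertices and put $\theta=1+|B|/\mu$. For $A\subseteq E(\Gamma)$, let $\operatorname{len}(A)$ be $|A|$ plus the number of vertices of $B$ placed on $A$. Then
$$\mathbb E\,e^{\operatorname{len}(A)/(5\theta)}\le4^{|A|}.\tag{2}$$
Consequently, for any nonempty family $\mathcal A$ of sets of at most $L$ edges,
$$\mathbb E\max_{A\in\mathcal A}\operatorname{len}(A)\lesssim\theta\,(L+\log|\mathcal A|).\tag{3}$$

*Proof.* The result is simple exactly when every loop receives at least two vertices and at most one edge in each class of parallel edges stays empty.

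Condition on the first two vertices on each loop. For each non-loop edge that has a parallel edge, condition on whether it is empty and, if it is not, on its first vertex. There are $F\ge\mu/2$ edges not declared empty, and the remaining vertices are arranged on them uniformly and without constraint.

The numbers of remaining vertices of $B$ on these edges form a uniform composition of some $b\le|B|$ into $F$ nonnegative parts. Let $Y$ be the sum of the $a\le|A|$ parts that belong to $A$. It is beta-binomial, so
$$\mathbb E\binom Yj=\binom bj\frac{a(a+1)\cdots(a+j-1)}{F(F+1)\cdots(F+j-1)}\le\left(\frac bF\right)^j\frac{a(a+1)\cdots(a+j-1)}{j!}.$$
Take $\xi=1/(4\theta)$. Then $\xi b/F\le1/2$, and so $\mathbb E(1+\xi)^Y\le(1-\xi b/F)^{-a}\le2^{|A|}$.

Now (2) follows from $\operatorname{len}(A)\le3|A|+Y$, $\ 2(1+\xi)^3\le4$ and $\log(1+\xi)\ge1/(5\theta)$. Summing (2) over $\mathcal A$ and applying Jensen's inequality gives (3). ∎

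## 3. The reduced graph

We call the settings of Theorems 1 and 2 the *free case* and the *connected case*. Sections 3–5 treat both.

Give each vertex $v$ a set of $d_v$ labelled half-edges. A *configuration* is a perfect matching of half-edges. Every simple graph comes from the same number of configurations. We therefore regard $G$ as a uniform simple configuration, required to be connected in the connected case.

A *pure cycle* is a component of $G$ all of whose vertices have degree 2. Let $H$ be obtained from $G$ by discarding the pure cycles and suppressing the other vertices of degree 2. It is a configuration with $k$ vertices, $M$ edges and no vertex of degree 2.

Call $x\in\mathbb Z_{\ge0}^{E(\eta)}$ *admissible* for a configuration $\eta$ if subdividing each edge $e$ exactly $x_e$ times gives a simple graph. Let $j!\,a_j$ be the number of simple 2-regular graphs on $j$ labelled vertices, with $a_0=1$ and $a_j=0$ for $j<0$. Then $\mathbb P(H=\eta)$ is proportional to the number $w(\eta)$ of configurations $G$ that reduce to $\eta$. In the free case,
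$$w(\eta)=2^t\,t!\sum_{x\text{ admissible}}a_{t-\sum_ex_e}.\tag{4}$$
In the connected case we consider only connected $\eta$, and (4) holds with $\mathbf 1_{\{j=0\}}$ in place of $a_j$.

### Terminology

The *core* of a multigraph is its maximal subgraph of minimum degree at least 2. Vertices of core-degree at least 3 are *kernel vertices*, and those of core-degree 2 are *beads*. The core splits into:

- *chains*, which join two possibly equal kernel vertices and whose internal vertices are beads;
- *rings*, which are cycles consisting of beads. A ring is *long* if it has at least three beads, and *short* otherwise.

The *kernel* $K$ has one edge for each chain. We regard it as a matching of half-edges at the kernel vertices, and orient its edges by a fixed rule. Note that $G$ and $H$ have the same kernel. Each non-core half-edge at a core vertex carries a *pendant tree*.

The following quantities refer to $H$. A maximum over an empty set is 0.

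| Symbol | Meaning |
|---|---|
| $U$ | vertex set of the components that contain a cycle |
| $m$ | number of chains |
| $I$ | number of vertices of $U$ that are neither leaves nor kernel vertices |
| $y_e$ | number of beads on the chain $e$ |
| $h$ | $\sum_ey_e$ |
| $z$ | number of beads on long rings |
| $D$ | largest distance from a vertex of $U$ to the core |
| $\Delta$ | largest diameter of a tree component |

Let $\mathcal F=\sigma(U,K)$. The natural length scale is the $\mathcal F$-measurable quantity
$$\Lambda=1+\sqrt{I/(m+1)}.$$

**Lemma 6.**

(a) The weight $w(\eta)$ depends only on the number of loops of $\eta$ and the sizes of its classes of parallel edges.

(b) Suppose the core of $\eta'$ is obtained from the core of $\eta$ by subdividing edges and deleting long rings. Then $w(\eta')\ge w(\eta)$.

*Proof.* Part (a) is immediate from (4).

For (b), map each undeleted core edge of $\eta$ to one of the edges replacing it, and extend this map to a bijection $E(\eta)\to E(\eta')$. Loops and parallel edges always lie in the core. A loop of $\eta'$ is an unsubdivided loop of $\eta$. Two parallel edges of $\eta'$ are either unsubdivided parallel edges of $\eta$ or the two halves of a loop of $\eta$. So the bijection sends admissible vectors to admissible vectors. ∎

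We will repeatedly use injections between marked configurations that do not decrease the weight. Summing over such an injection compares the expected numbers of marks. If the injection preserves $(U,K)$, the comparison holds conditionally on $\mathcal F$.

Here is a first example, for $G$ itself. Let $z_0$ be the number of vertices on pure cycles. Choose an oriented edge of a pure cycle and an edge $e$ of $H$. Cut the cycle at the chosen edge, and splice the resulting string into the start of the path representing $e$. Mark the last vertex of the string. The new graph is simple and has the same $H$, and the mark lets us undo the operation. Hence
$$2M\,\mathbb E[z_0\mid H]\le t.\tag{5}$$

## 4. The core and the pendant trees

**Proposition 7.** We have $\mathbb E[h\mid\mathcal F]\lesssim m\Lambda$ and $\mathbb E[z\mid\mathcal F]\lesssim\Lambda$. Moreover, if $m\ge1$, $\lambda\ge1$ and $\ell\ge110\lambda^2\Lambda\log(m+2)$, then
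$$\sum_{e\in E(K)}\mathbb P(y_e\ge\ell\mid\mathcal F)\lesssim e^{-\lambda/4}.\tag{6}$$

*Proof.* Every bead is counted by $I$, so we may assume $I\ge1$.

*Step 1: the total length of the chains.* Suppose $m\ge1$. In addition to $\mathcal F$, condition on:

- the tree components and the rings;
- the chains with fewer than two beads;
- the first two beads of each of the other $F\le m$ chains, together with the half-edges by which the chain enters and leaves them.

This determines all loops and parallel edges. By Lemma 6(a), $H$ is now uniform among the consistent configurations.

Call the core vertices revealed so far *frozen*. Let $V$ be the set of unfrozen vertices of $U$, and let $N=|V|$. Put $c_v=d_v-1\ne1$ for $v\in V$, and let $r$ be the number of non-core half-edges at frozen vertices. Let $X$ be the number of unfrozen beads, so that $h\le X+2m$. If $F=0$ or $V=\emptyset$ then $X=0$, so suppose otherwise.

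A consistent configuration whose unfrozen beads form a given set $B$ of size $j$ is specified by four choices:

1. An arrangement of $B$ on the $F$ chains. There are $j!\,\omega_j$ of these, where $\omega_j=\binom{j+F-1}{F-1}$.
2. An entering and a leaving half-edge for each $v\in B$, in $d_vc_v$ ways.
3. The half-edge pointing towards the core for each $v\in V\setminus B$, in $d_v$ ways.
4. A forest on $V\setminus B$ with $r_B=r+\sum_{v\in B}(c_v-1)$ root slots.

Counting slots in the last item shows that $N=r+\sum_{v\in V}c_v$. Also $j<N$, because every bead carries a pendant tree. By Lemma 3(a), the conditional probability that $X=j$ is proportional to
$$\omega_j\cdot j!\sum_{|B|=j}\Big(\prod_{v\in B}c_v\Big)\,r_B\,(N-j-1)!\;=\;\omega_j\,N!\,\mathbb P(T=j).\tag{7}$$
The equality holds because, after $j$ slots whose distinct owners form $B$, exactly $r_B$ choices of the next slot give $T=j$.

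For $1\le i\le j\le4i$ we have $\omega_j/\omega_i\le(j/i)^{F-1}\le4^m$. So Lemma 4 applies with $\kappa=4^m$ and $J=I$.

Let $\lambda\ge1$ and $j_0=\lceil3\lambda m\Lambda\rceil$. Since $\Lambda^2\ge I/(2m)$, we have $j_0^2/(2I)\ge9\lambda^2m/4$. Also $2j_0+2m\le10\lambda m\Lambda$. Summing Lemma 4 over $j=2^aj_0$ gives
$$\mathbb P(h\ge10\lambda m\Lambda\mid\mathcal F)\le\sum_{a\ge0}2\cdot4^m\exp\left(-\tfrac94\,4^a\lambda^2m\right)\lesssim e^{-\lambda^2m/2}.\tag{8}$$
In particular $\mathbb E[h\mid\mathcal F]\lesssim m\Lambda$. This also holds when $m=0$, since then $h=0$.

*Step 2: one chain.* Let $\mathcal G$ be generated by $K$ and by all edges of $G$ that are not on chains of $G$. It determines $U$, $h$ and the set of beads on chains of $G$. Given $\mathcal G$, those beads are inserted into the edges of $K$ uniformly, subject to simplicity.

Apply (2) with $\Gamma=K$, with $A=\{e\}$, and with $B$ the set of the $h$ beads that survive in $H$. If $h<10\lambda m\Lambda$ then $\theta\le11\lambda\Lambda$, and so
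$$\mathbb P(y_e\ge\ell\mid\mathcal G)\le4e^{-\ell/(55\lambda\Lambda)}\le4(m+2)^{-2\lambda}.$$
By (8), the left side of (6) is $\lesssim me^{-\lambda^2m/2}+m(m+2)^{-2\lambda}\lesssim e^{-\lambda/4}$.

*Step 3: rings when $m\ge1$.* There are no rings in the connected case. In the free case, choose an oriented edge of a long ring and a chain. Cut the ring at that edge, and splice the resulting string of beads, with their pendant trees, into the first edge of the chain. Mark the last bead of the string.

This map is injective and preserves $(U,K)$. By Lemma 6(b) it does not decrease the weight. Hence $2m\,\mathbb E[z\mid\mathcal F]\le\mathbb E[h\mid\mathcal F]\lesssim m\Lambda$.

*Step 4: rings when $m=0$.* Condition on $\mathcal F$, the tree components and the short rings, and freeze the beads of the short rings. Then the count (7) applies to $X=z$, where $j!\,\omega_j$ is now the number of ways to arrange $j$ given beads in long rings.

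In the free case $\omega_j=a_j$. These numbers are positive for $j\ge3$ and satisfy $a_j\sim e^{-3/4}/\sqrt{\pi j}$ [7, Chapter VI]. In the connected case, either there is a short ring and $z=0$, or $\omega_j=\mathbf 1_{\{j\ge3\}}/(2j)$.

So Lemma 4 applies with an absolute constant $\kappa$. Summing over dyadic ranges gives $\mathbb E[z\mid\mathcal F]\lesssim1+\sqrt I=\Lambda$. ∎

We now cut the spine of a deep vertex.

**Proposition 8.** $\mathbb E[D\mid\mathcal F]\lesssim\Lambda\log(m+2)$.

*Proof.* Condition on the core of $H$ and on the vertex set of each pendant tree. By Lemma 6(a), the pendant trees are then uniform. Let $I_\tau$ be the number of vertices of a pendant tree $\tau$ that are not leaves of $H$, so that $\sum_\tau I_\tau\le I$. If $I_\tau=0$ then $\operatorname{ht}(\tau)=1$. Otherwise Lemma 3(b) gives $\mathbb E\operatorname{ht}(\tau)^2\lesssim I_\tau$. Therefore
$$\mathbb E\Big[\sum_{\tau:\ \operatorname{ht}(\tau)\ge2}\operatorname{ht}(\tau)^2\ \Big|\ U,\ \text{core of }H\Big]\lesssim I.\tag{9}$$
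If $m=0$, this gives $\mathbb E[D\mid\mathcal F]\lesssim1+\sqrt I$, as required.

Suppose $m\ge1$, and put $L=\lceil\Lambda\rceil+1$. Call a vertex of a pendant tree *tall* if it is the first vertex of a path with $L$ vertices directed away from the core. Let $Z_\ell$ be the number of tall vertices at distance $\ell+1$ from the core. Then $Z_0$ counts the pendant trees of height at least $L$, so (9) gives
$$\mathbb E[Z_0\mid U,\ \text{core of }H]\lesssim I/\Lambda^2\le2m.\tag{10}$$

Fix $\ell\ge1$. Take a configuration $\eta$, a chain $e$, and a vertex $v$ counted by $Z_\ell$. Let $v_0,v_1,\dots,v_\ell,v$ be the path from the core to $v$. Form $\eta'$ in two steps.

1. Cut the edges $v_0v_1$ and $v_\ell v$, and join the freed half-edges of $v_0$ and $v$.
2. Splice the string $v_1,\dots,v_\ell$, in this order and with all its side branches, into the first edge of $e$.

The core of $\eta'$ is a subdivision of the core of $\eta$, so $w(\eta')\ge w(\eta)$. The operation preserves $U$, $K$ and connectedness. In $\eta'$, the vertex $v$ is counted by $Z_0$, and $y_e\ge\ell$.

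The map $(\eta,v,e)\mapsto(\eta',v,e)$ is injective: to invert it, remove the first $\ell$ beads of $e$ and insert them between $v$ and its parent. Using (10), and the fact that the core determines the $y_e$, we obtain
$$m\,\mathbb E[Z_\ell\mid\mathcal F]\le\mathbb E\big[Z_0\cdot\#\{e:y_e\ge\ell\}\ \big|\ \mathcal F\big]\lesssim m\sum_e\mathbb P(y_e\ge\ell\mid\mathcal F).$$

If $D\ge\ell+L$ then $Z_\ell\ge1$. For $\lambda\ge1$, take $\ell=\lceil110\lambda^2\Lambda\log(m+2)\rceil$. Then (6) gives $\mathbb P(D\ge\ell+L\mid\mathcal F)\lesssim e^{-\lambda/4}$. Since $\ell+L\lesssim\lambda^2\Lambda\log(m+2)$, integrating this tail bound completes the proof. ∎

## 5. Proof of Theorem 2

**Proposition 9.** In both the free and the connected case,
$$\mathbb E\operatorname{diam}G\lesssim\rho\,\Big(\mathbb E\Delta+\mathbb E[\Lambda\log(m+2)]+\log(k+1)\Big).$$

*Proof.* By (5), pure cycles contribute at most $\rho$ to the expected diameter.

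Given $H$ and the pure cycles, the other vertices of degree 2 are inserted into $H$ as in Lemma 5. Take $B$ to be all of them, so that $\theta\le\rho$. Apply (3) to three families:

- the at most $k^2$ paths in tree components of $H$, each with at most $\Delta$ edges;
- the at most $k$ shortest paths from vertices of $U$ to the core, each with at most $D$ edges;
- the at most $k$ rings of $H$, each with at most $z+2$ edges.

By Propositions 7 and 8, this gives the claimed bound for three quantities in $G$: the largest diameter of a tree component, the largest distance to the core, and the largest length of a ring.

It remains to treat the union $G^\circ$ of the chains of $G$. We work on the event $m\ge1$. Let $h^\circ$ be the number of beads of $G^\circ$. For each pair of chains in the same component, choose a connected set of at most $\operatorname{diam}K+2$ edges of $K$ containing both. Condition on the $\sigma$-field $\mathcal G$ from Step 2 of Proposition 7, and apply (3) to $\Gamma=K$, with $B$ the set of all beads of $G^\circ$. This gives
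$$\mathbb E[\operatorname{diam}G^\circ\mid\mathcal G]\lesssim\frac{m+h^\circ}m\big(\operatorname{diam}K+\log(m+2)\big).\tag{11}$$

Now condition instead on the vertex set and the degrees of $G^\circ$. These determine $m$ and $h^\circ$. The graph $G^\circ$ is then uniform among the simple graphs with these degrees and no cycle component, or among the connected ones in the connected case. Indeed, each such graph has the same number of extensions to $G$.

Theorem A and the bound $\operatorname{diam}K\le m$ show that the conditional expectation of $\operatorname{diam}K$ is $\lesssim\log(m+2)$. In the connected case we use here that, for $m\ge2C_0$, conditioning on connectedness at most doubles probabilities. For $m<2C_0$ the claim is trivial.

Finally, (3) applied to the set of all edges on chains of $H$ gives $\mathbb E[m+h^\circ\mid H]\lesssim\rho(m+h)$. Taking expectations in (11) and using Proposition 7, we get
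$$\mathbb E\operatorname{diam}G^\circ\lesssim\rho\,\mathbb E\Big[\frac{m+h}m\log(m+2);\ m\ge1\Big]\lesssim\rho\,\mathbb E[\Lambda\log(m+2)].$$
The diameter of a component containing a cycle is at most the diameter of its core plus twice the largest distance to the core. The proposition follows. ∎

We also record an elementary estimate. Since $k/2\le M\le n^2$ and $\log(x+2)/x$ is decreasing,
$$\rho\log(M+2)\lesssim\log(n+1)+\frac nk\log(k+1)\lesssim nk^{-2/3}.\tag{12}$$

*Proof of Theorem 2.* Put $\Phi=(1+\sqrt{k/(s+1)})\log(s+2)$. We check that each of the three terms in Proposition 9 is $\lesssim\Phi$.

If $s\ge1$ then $\Delta=0$. If $s=0$ then $H$ is a uniform tree with its degree sequence. Taking the half-edge of a fixed leaf as the root slot, Lemma 3(b) gives $\mathbb E\Delta\lesssim\sqrt k\lesssim\Phi$.

If $s\le1$ then $m=0$. If $s\ge2$ then $m=s-1+|V(K)|$ and $2m\ge3|V(K)|$, so $s\le m\le3s$. Since $I\le k$, in all cases $\Lambda\log(m+2)\lesssim\Phi$.

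Lastly, $\log(k+1)\le\log(s+1)+\log(1+k/(s+1))\lesssim\Phi$. Hence $\mathbb E\operatorname{diam}G\lesssim\rho\Phi$.

For the second inequality, if $s\le k$ then $\Phi\lesssim\sqrt k$ and $\rho\le2n/k$. If $s>k$ then $\Phi\lesssim\log(M+2)$, because $M=k+s-1$, and (12) applies. ∎

## 6. The upper bound in Theorem 1

Throughout this section we are in the free case. We use switchings, a standard tool for arbitrary degree sequences (see [9]). Both switchings below replace two edges $ua,xb$ of $H$ by $ux,ab$, without creating or destroying a loop or a parallel edge. By Lemma 6(a) they preserve the weight. The original configuration and the pair $(u,x)$ can be recovered from the new configuration and the oriented edges $ux$ and $ab$.

**Proposition 10.** Let $Y=I^2/(m+1)$. Then $\mathbb EY\lesssim k^{4/3}$ and $\mathbb E\Lambda\lesssim k^{1/3}$.

*Proof.* Let $R$ be the set of non-kernel vertices of $U$ that are adjacent to a leaf. We first show that $|R|\ge I/2$.

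Delete the leaves of $H$ from the pendant trees. This leaves a rooted forest whose childless vertices all belong to $R$. Consider a vertex that is counted by $I$ and is not in $R$. It has degree at least 3 in $H$. So it either has at least two children in this forest, or is a bead adjacent to a root of the forest, and different beads give different roots. In any rooted forest, the number of roots plus the number of vertices with at least two children is at most the number of childless vertices. Thus $I-|R|\le|R|$.

Each component of the graph induced on the non-kernel vertices has at most one cycle, so $R$ spans at most $|R|$ edges. The number $\Pi$ of ordered pairs of distinct nonadjacent vertices of $R$ is therefore at least $|R|(|R|-3)$. It follows that $I^2\lesssim1+\Pi$.

For each such pair $(u,x)$, choose leaves $a$ and $b$ adjacent to $u$ and $x$ respectively, and switch. We use primes for quantities in the new configuration. The edge $ab$ is now a component by itself. The new core consists of the old core, the paths from $u$ and $x$ to it, and the edge $ux$. The component of the new core containing $ux$ strictly contains a component of the old core, so it is not a ring. Hence $ux$ lies on a chain. Each new configuration therefore arises at most $2(h'+m')\cdot k$ times.

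Next we compare $m'$ with $m$. The number of core edges minus the number of core vertices equals
$$m-|V(K)|=\tfrac12\sum_{v\in\text{core}}(\deg_{\text{core}}v-2).$$
The switching raises this number by one and lowers no core-degree. So it creates at most two kernel vertices, and $m'\le m+3$. In particular $1/(m+1)\le4/(m'+1)$.

Summing over the switchings and using Proposition 7 gives
$$\mathbb EY\lesssim1+\mathbb E\frac{\Pi}{m+1}\le1+8k\,\mathbb E\frac{h+m}{m+1}\lesssim k\,\mathbb E\Lambda .$$
On the other hand,
$$\Lambda=1+Y^{1/4}(m+1)^{-1/4},\tag{13}$$
so $\mathbb E\Lambda\le1+(\mathbb EY)^{1/4}$ by Jensen's inequality. Thus $\mathbb EY\lesssim k\,(1+(\mathbb EY)^{1/4})$, which gives both claims. ∎

**Proposition 11.** $\mathbb E\Delta^4\lesssim k^{4/3}$.

*Proof.* For a tree component $\tau$ of $H$, let $I_\tau$ be its number of non-leaves. Given their vertex sets, the tree components are uniform. Taking the half-edge of a leaf as the root slot, Lemma 3(b) shows that the conditional expectation of $(\operatorname{diam}\tau)^4$ is $\lesssim(I_\tau+1)^2$. Components with $I_\tau\le2$ have diameter at most 3. Hence
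$$\mathbb E\Delta^4\lesssim1+\mathbb E\sum_{\tau:\ I_\tau\ge3}(I_\tau-1)(I_\tau-2).$$

The non-leaves of a tree induce a subtree. So the last sum counts the ordered pairs $(u,x)$ of distinct nonadjacent non-leaves that lie in a common tree component.

For each such pair, choose edges $ua$ and $xb$ that are not on the path from $u$ to $x$, and switch. The tree splits into a unicyclic component, whose ring is long and contains $ux$, and a tree containing $ab$. Each new configuration therefore arises at most $2z'\cdot2k$ times. By Propositions 7 and 10,
$$\mathbb E\Delta^4\lesssim1+k\,\mathbb Ez\lesssim k\,\mathbb E\Lambda\lesssim k^{4/3}.\qquad∎$$

By (13) and $m\le M$, we have $\Lambda\log(m+2)\lesssim\log(M+2)+Y^{1/4}$. Propositions 9–11 and (12) now give
$$\mathbb E\operatorname{diam}G\lesssim\rho\big(k^{1/3}+\log(M+2)\big)\lesssim nk^{-2/3}.$$
This is the upper bound in Theorem 1.

## 7. Sharpness in Theorem 1

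We use three classical facts.

- With probability bounded away from zero as $q\to\infty$, the Erdős–Rényi graph $G(q,1/q)$ has a tree component with at least $q^{2/3}$ vertices [5].
- A uniform labelled tree on $j$ vertices has diameter at least $\sqrt j$ with probability bounded away from zero as $j\to\infty$ [6].
- A uniform configuration is simple with probability bounded away from zero if $\sum d_v\to\infty$ and $\sum d_v^2=O(\sum d_v)$ [8].

With high probability, $G(q,1/q)$ has at least $q/4$ leaves, at most $q$ edges, and $\sum d_v^2\le3q$. It is uniform given its degrees. After deleting zeros, we obtain a degree sequence $\mathbf d^0$ with these three properties whose uniform simple graph has a tree component of diameter at least $q^{1/3}$ with probability $\gtrsim1$.

Append $t_0\ge n-q$ entries equal to 2 to obtain a sequence $\mathbf d$ of length $n$. It has $q/4\le k\le q$. Let $G$ be uniform with degree sequence $\mathbf d$. Let $H_0$ be obtained from $G$ by suppressing only the appended vertices, discarding any cycles that consist entirely of them. The proofs of (4) and (5) apply unchanged to $H_0$.

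The weight (4) is constant on simple configurations and is maximal there. Hence $H_0$ is simple with probability $\gtrsim1$, and given this event it is uniform.

Given a simple $H_0$, by (5) at least $t_0/2$ of the appended vertices lie on its edges in expectation. By symmetry, each edge receives at least $t_0/(2q)$ of them in expectation. A path in a tree component remains a geodesic after subdivision. Therefore
$$\mathbb E\operatorname{diam}G\gtrsim q^{1/3}\Big(1+\frac{n-q}{2q}\Big)\ge\tfrac12nq^{-2/3}\gtrsim nk^{-2/3}.$$
This completes the proof of Theorem 1. ∎

**Remark.** Conjecture 2 of [1] proposes a different route to bounds like Theorem 2. It states that, among connected graphs with given surplus and given numbers of vertices of degrees 1 and 2, the diameter is stochastically largest when all degrees are at most 3. This is false as stated.

Take seven vertices of degree 2, together with either one vertex of degree 4 or two vertices of degree 3. Both sequences have surplus 2. A connected graph of the first kind consists of two cycles of total length 9 sharing a vertex, so it always has diameter 4. The second kind includes the theta graph with path lengths $3,3,4$, which has diameter 3.

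We do not address Conjecture 3 of [1], which concerns the sharp constant for graphs of minimum degree at least 3.

## References

1. L. Addario-Berry and G. Crudele, *Universal diameter bounds for random graphs with given degrees*, arXiv:2507.10759.
2. L. Addario-Berry, L. Devroye and S. Janson, *Sub-Gaussian tail bounds for the width and height of conditioned Galton–Watson trees*, Ann. Probab. 41 (2013).
3. L. Addario-Berry and S. Donderwinkel, *Random trees have height $O(\sqrt n)$*, Ann. Probab. 52 (2024).
4. L. Addario-Berry, B. Reed and C. Yap, *Diameters and mixing times for giant components of random graphs with given degrees*, arXiv:2605.16511.
5. D. Aldous, *Brownian excursions, critical random graphs and the multiplicative coalescent*, Ann. Probab. 25 (1997).
6. A. Rényi and G. Szekeres, *On the height of trees*, J. Austral. Math. Soc. 7 (1967).
7. P. Flajolet and R. Sedgewick, *Analytic Combinatorics*, Cambridge University Press, 2009.
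8. S. Janson, *The probability that a random multigraph is simple*, Combin. Probab. Comput. 18 (2009).
9. F. Joos, G. Perarnau, D. Rautenbach and B. Reed, *How to determine if a random graph with a fixed degree sequence has a giant component*, Probab. Theory Related Fields 170 (2018).
10. I. Kortchemski, *Sub-exponential tail bounds for conditioned stable Bienaymé–Galton–Watson trees*, Probab. Theory Related Fields 168 (2017).
11. A. Nachmias and Y. Peres, *Critical random graphs: diameter and mixing time*, Ann. Probab. 36 (2008).
12. E. H. Neville, *The codifying of tree-structure*, Proc. Cambridge Philos. Soc. 49 (1953).
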